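\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\OPTp}{\mathsf{OPT}^+}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\FK}{\mathsf{Frac}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\Bulk}{\mathsf{Bulk}}
\newcommand{\Single}{\mathsf{Single}}
\newcommand{\RANK}{\mathsf{RANKING}}

\title{The Competitive Ratio of Online Multiple Knapsack\\ with Assignment Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

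\begin{abstract}
We study the online allocation of indivisible items to knapsacks with hard capacities. Each item has a size and a set of eligible knapsacks, and may be as large as a whole knapsack. Knapsacks have arbitrary capacities and unit prices. This problem contains both online bipartite matching and the online unit-density knapsack problem. The optimal ratios of these two special cases are $1-1/e$ and $1/2$, while the ratio of the full problem was only known to lie between $0.265$ and $0.461$.

We prove that the competitive ratio relative to the optimal fractional packing is exactly $1-e^{-1/2}\approx0.3935$, and that it can be approached in polynomial time. This exceeds the product of the two classical ratios, which is the limit of the existing method. Our algorithm ranks the knapsacks at random and passes each rejected item down the ranking. We show that this turns any $c$-competitive single-knapsack policy that is \emph{substitutable} into an algorithm with ratio $1-e^{-c}$, and we construct a substitutable policy with $c=1/2$. For equally priced knapsacks we also remove the unit-density assumption: if value densities lie in $[1,R]$, the exact ratio is the root $\Gamma$ of $\ln\frac{1}{1-\Gamma}+\Gamma\ln R=\frac12$.
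\end{abstract}

\section{Introduction}

A supplier holds several stocks of a product and receives orders one at a time. Each order names a quantity and the stocks from which it may be served. The supplier must at once serve it in full from one of these stocks, or turn it away. Nothing is known about future orders, and one order may exhaust a stock. We call the stocks \emph{knapsacks} and the orders \emph{items}.

\begin{example}[Regional warehouses]\label{exa:warehouse}
Warehouse $j$ holds $B_j$ units and earns $p_j$ per unit shipped. Order $t$ asks for $s_t$ units in one shipment, and only the warehouses in a set $E_t$ can deliver it on time. The goal is to maximize total earnings.
\end{example}

This is the online version of the multiple knapsack problem with assignment restrictions \citep{dawande}. It is the case of the multi-knapsack model of \citet{msz} in which item $t$ has size $p_js_t$ in each eligible knapsack $j$ and size zero elsewhere. Their model also permits unrelated sizes, but their impossibility result already holds in the case studied here.

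The problem combines two difficulties. One is routing. With unit sizes, capacities and prices, it is online bipartite matching, whose ratio is $1-1/e$ \citep{kvv}. The other is admission. With one knapsack, a small item can block a large one, and the ratio is $1/2$ \citep{bkkr,hkm}. We ask what the two difficulties cost together.

\subsection{Routing First and Admitting Second}

\citet[Theorem~6]{msz} treat the two separately. An AdWords algorithm sends each item to one knapsack, and a single-knapsack policy decides whether to keep it. The two ratios multiply. With the $0.530$-competitive AdWords algorithm of \citet{hpyz}, this gives $0.265$, the best guarantee we are aware of. No progress on AdWords can raise the product above $\frac12(1-1/e)\approx0.316$.

The weakness of this method is that an item refused by one knapsack is lost, even if another would take it. Offering the item again is natural but hard to analyze, because the items that a knapsack sees then depend on the random decisions of all the others. We identify a property of admission policies that controls this dependence, and show that it can be had at no loss.

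\subsection{Summary of Results}

Our main result is that the competitive ratio relative to the optimal fractional packing is
\[
1-e^{-1/2}\approx0.3935
\]
(\textbf{Theorems~\ref{thm:main} and~\ref{thm:tight}}). The algorithm has two parts.

The first is a general reduction (\textbf{Theorem~\ref{thm:reduction}}). Call a single-knapsack policy \emph{substitutable} if withdrawing some items never causes it to reject another item that it used to accept. We run such a policy at every knapsack and offer each item to the knapsacks in one random order. If the policy is $c$-competitive, the resulting ratio is arbitrarily close to $1-e^{-c}$.

The second is a substitutable policy with $c=1/2$ (\textbf{Theorem~\ref{thm:single}}). The classical $1/2$-competitive policy is not substitutable. Ours uses the distribution of the items that reach the knapsack. The algorithm can compute this distribution because it comes from its own random choices; the input itself is adversarial.

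The reduction has further consequences (\textbf{Corollary~\ref{cor:all}}). With the threshold policies of \citet{msz}, it gives a $0.3485$-competitive algorithm that needs only a fixed priority list and one size threshold per knapsack. For equally priced knapsacks, it gives the exact ratio for every range $[1,R]$ of value densities. Table~\ref{tbl:results} lists the bounds.

\begin{table}[t]
\centering\small
\caption{Competitive ratios with assignment restrictions and arbitrarily large items.}\label{tbl:results}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Earlier bounds & This paper\\
\hline
Unit density, fractional optimum & $[0.265,\ 0.461]$ & exactly $1-e^{-1/2}$\\
\hline
Unit density, integer optimum & $[0.265,\ 0.461]$ & $[0.3934,\ 0.4329]$\\
\hline
Unit density, threshold admission & at least $0.227$ & at least $0.3485$\\
\hline
Densities in $[1,R]$, fractional optimum & --- & root of $\ln\frac1{1-\Gamma}+\Gamma\ln R=\frac12$\\
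\hline
\end{tabular}

\smallskip
\parbox{0.92\textwidth}{\footnotesize The earlier lower bounds combine \citet{msz} with \citet{hpyz}. The earlier upper bound is $35/76$, from \citet{msz}. The last row assumes equal knapsack prices.}
\end{table}

Two questions are not settled here. We do not determine the ratio relative to the integer optimum, and our algorithm does not cover sizes that vary arbitrarily from one knapsack to another.

\subsection{Related Works}

The closest work is \citet{msz}. Hard capacities with large items were also studied by \citet{jvb}, who gave a randomized $1/6$-competitive algorithm, and by \citet{chowdhury} in the advice model. For many identical knapsacks without assignment restrictions, the ratio relative to the integer optimum tends to $1/(1+\ln2)$ \citep{cjs,bpp}.

Our routing rule is the $\RANK$ algorithm of \citet{kvv}, in the vertex-weighted form of \citet{agkm}. The division of each reward into revenue and utility follows \citet{djk} and \citet{effs}. \citet{hjpsz} extended $\RANK$ to agents with matroid constraints, which do not include knapsack constraints. Chaining single-resource algorithms in a fixed order goes back to \citet{aaflr}. Substitutability is a standard condition in matching markets \citep{kc}. Calibrating acceptance probabilities to the distribution of the algorithm's own state is familiar from \citet{alaei}, where arrivals are independent. In our setting they are arbitrarily correlated.

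AdWords allows an item to be truncated. Its ratio is $1-1/e$ for small bids \citep{msvv}. For large bids the exact ratio is unknown, and \citet{pz} show that it is below $1-1/e$, even when all eligible advertisers bid the same amount. For the obstacles to analyzing $\RANK$ with unrelated bids, see \citet{udwani} and \citet{liang}.

Bounded value densities have mostly been studied with small or divisible items \citep{zcl,sun}. \citet{ms} found the tight ratio when each item consumes one unit of inventory. It solves the equation in Table~\ref{tbl:results} with right-hand side $1$. Our price levels and hard instance for $R>1$ are adapted from theirs.

\subsubsection*{Roadmap.}
Section~\ref{sec:single} constructs substitutable policies for one knapsack. Section~\ref{sec:alg} gives the algorithm for multiple knapsacks, and Section~\ref{sec:tight} proves that it is optimal. Section~\ref{sec:integer} discusses the integer optimum. The E-Companion contains one calculation and the polynomial-time implementation.

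\section{Single Knapsack}\label{sec:single}

Write $[T]=\{1,\dots,T\}$ and $x^+=\max\{x,0\}$. Consider one knapsack of capacity $B$ and items of sizes $s_1,\dots,s_T\in(0,B]$. For $Y\subseteq[T]$, let $\size(Y)=\sum_{t\in Y}s_t$.

Inside our algorithm, a knapsack sees only the items that others leave behind. We therefore suppose that a random set $X\subseteq[T]$ of items is \emph{offered}. Its distribution is arbitrary, and we put $q_t=\Pr(t\in X)$. At time $t$, a \emph{policy} learns $s_t$, the distribution of $X\cap[t]$, and whether $t$ is offered. If it is, the policy must accept or reject it. The policy has a random seed $\omega$ that is independent of $X$.

Once the sizes and the distribution are fixed, the policy can be run on any offered set $Y\subseteq[T]$. Let $A(\omega,Y)\subseteq Y$ be the set it accepts. We require $\size(A(\omega,Y))\le B$.

\begin{definition}\label{def:subst}
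A policy is \emph{substitutable} if, for all sizes, distributions and seeds,
\[
Y'\subseteq Y\quad\Longrightarrow\quad A(\omega,Y)\cap Y'\subseteq A(\omega,Y').
\]
It is \emph{$c$-competitive} if, for all sizes and distributions, $\bE[\size(A(\omega,X))]\ge c\cdot\FK(q)$, where
\[
\FK(q)=\max\Big\{\sum_t s_tq_tz_t\ :\ \sum_t s_tz_t\le B,\ z\in[0,1]^T\Big\}.
\]
\end{definition}

If every item is always offered, then $\FK(q)=\min\{B,\sum_ts_t\}$ is the usual fractional optimum.

\subsection{Techniques for Obtaining Substitutability}

The classical $1/2$-competitive policy tosses a fair coin. On one side it packs greedily. On the other it waits for the \emph{overflow item}, which is the first item that greedy cannot fit. If such an item exists, the two sides together pack more than $B$.

\begin{example}[Waiting is not substitutable]
Let $B=1$ and let three items have size $0.6$. When $\{1,2,3\}$ is offered, the waiting side accepts item $2$. When only $\{2,3\}$ is offered, it rejects item $2$.
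\end{example}

Our remedy rests on linearity of expectation. The second side need not accept item $t$ on the outcomes where $t$ overflows. It is enough to accept $t$ with the \emph{same probability}, on any outcomes. This can be done by a lottery that ignores earlier offers except to check that the knapsack is still empty, and such a lottery is substitutable.

The empty knapsack may not be offered $t$ often enough to reach that probability. We then make the greedy side skip $t$ at random, so that $t$ overflows less often. We will see that this is needed only for items whose $q_t$ is too small to affect the dual bound on $\FK(q)$.

\subsection{A 1/2-Competitive Substitutable Policy}

\begin{definition}\label{def:policy}
The seed consists of a fair coin and independent variables $\xi_1,\xi_2,\dots$, uniform on $[0,1)$. The coin selects one of two modes, which act on an offered set $Y$ as follows.
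\begin{enumerate}
\item $\Bulk$: \emph{Mark} item $t$ if $t\in Y$ and $\xi_t<\lambda_t$. Let $L_t$ be the total size of the marked items in $[t]$, whether accepted or not. Accept a marked item $t$ if $L_t\le B$.
\item $\Single$: Accept the first item $t\in Y$ with $\xi_t<\mu_t$, and nothing else.
\end{enumerate}
The numbers $\lambda_t$ and $\mu_t$ are deterministic. To set them at time $t$, consider both modes running on $Y=X$, and compute
\begin{align*}
h_{t-1}&=\Pr(L_{t-1}>B),\\
o_t&=\Pr(t\in X\text{ and }B-s_t<L_{t-1}\le B),\\
f_t&=\Pr(t\in X\text{ and $\Single$ accepts nothing in }[t-1]).
\end{align*}
Then put
\[
\delta_t=\min\{o_t,\,(q_t-h_{t-1})^+\},\qquad \lambda_t=\delta_t/o_t,\qquad \mu_t=\delta_t/f_t,
\]
with $\lambda_t=1$ if $o_t=0$, and $\mu_t=0$ if $f_t=0$.
\end{definition}

These probabilities depend only on the first $t$ sizes and the distribution of $X\cap[t]$, so the policy is online.

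\begin{theorem}\label{thm:single}
The policy of Definition~\ref{def:policy} is substitutable and $1/2$-competitive.
\end{theorem}

\begin{proof}
Both modes respect the capacity. Fix the seed and withdraw some items other than $t$. This cannot increase $L_t$, and it cannot give $\Single$ an earlier item to accept. Hence both modes are substitutable, for any values of $\lambda$ and $\mu$.

Now run both modes on $X$. Say that $t$ \emph{overflows} if $L_{t-1}\le B<L_t$. We claim that for every $t$,
\begin{equation}\label{eq:match}
\Pr(\Single\text{ accepts }t)=\Pr(t\text{ overflows})=h_t-h_{t-1}=\delta_t .
\end{equation}
The probability that $t$ overflows is $h_t-h_{t-1}$, because $L_t$ is nondecreasing in $t$. It also equals $\lambda_to_t=\delta_t$. For $\Single$, we use induction. By \eqref{eq:match} for the earlier items, it accepts an item of $[t-1]$ with probability $h_{t-1}$. Thus $f_t\ge(q_t-h_{t-1})^+\ge\delta_t$. It follows that $\mu_t\le1$ and that $\Single$ accepts $t$ with probability $\mu_tf_t=\delta_t$. This proves \eqref{eq:match}.

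Let $Z$ be the size packed by $\Bulk$, plus the size of the overflow item if there is one. By \eqref{eq:match}, the expected sizes packed by the two modes add up to $\bE[Z]$. So the policy packs $\bE[Z]/2$ in expectation, and it remains to show that $\bE[Z]\ge\FK(q)$.

Put $h=h_T$. If $\lambda_t<1$, then $\delta_t=(q_t-h_{t-1})^+$, and therefore $q_t\le h_t\le h$. Hence an item with $q_t>h$ is marked whenever it is offered. With probability $h$ some item overflows, and then $Z>B$. Otherwise $Z$ counts every marked item. Therefore
\begin{equation}\label{eq:dual}
\bE[Z]\ \ge\ Bh+\sum_{t:\,q_t>h}s_t\Pr(t\in X,\ L_T\le B)\ \ge\ Bh+\sum_ts_t(q_t-h)^+ .
\end{equation}
For any $z$ that is feasible for $\FK(q)$, the right-hand side is at least
\[
\sum_ts_tz_t\big(h+(q_t-h)^+\big)\ \ge\ \sum_ts_tq_tz_t. \qedhere
\]
\end{proof}

\subsection{Threshold Policies}

A simpler family of policies makes no use of the distribution of $X$. The \emph{closing threshold policy} with threshold $\tau$ accepts the offered items of size at least $\tau B$ until one of them fails to fit. From then on it rejects everything.

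We use Theorem~1 of \citet{msz}, which states the following. Draw $\tau\in[0,3/7]$ with $\Pr(\tau\le x)=F(x)=\frac{4/7-x}{1-2x}$, and accept every item of size at least $\tau B$ that fits. Then, on any sequence of items of size at most $B$, the expected packed size is at least $\frac37\min\{B,\text{total size}\}$.

\begin{proposition}\label{prop:threshold}
Closing threshold policies are substitutable. With $\tau\sim F$, the policy is $3/7$-competitive. With $\tau=0$, it is $(1-\kappa)$-competitive on items of size at most $\kappa B$.
\end{proposition}

\begin{proof}
For fixed $\tau$, the policy is the mode $\Bulk$ with $\lambda_t=1$ if $s_t\ge\tau B$ and $\lambda_t=0$ otherwise. So it is substitutable.

Fix $Y$, and let $Y_0$ be its shortest prefix of size greater than $B$, or $Y_0=Y$ if there is none. Only the last item of $Y_0$ can fail to fit, so closing changes no decision on $Y_0$. Applying the cited theorem to $Y_0$ shows that $\tau\sim F$ packs at least $\frac37\min\{B,\size(Y)\}$ in expectation. With $\tau=0$ and sizes at most $\kappa B$, the policy packs either all of $Y$ or more than $(1-\kappa)B$. Finally, every feasible $z$ satisfies $\min\{B,\size(X)\}\ge\sum_{t\in X}s_tz_t$. Hence $\bE[\min\{B,\size(X)\}]\ge\FK(q)$.
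\end{proof}

\section{Multiple Knapsacks}\label{sec:multi}

There are $N$ knapsacks. Knapsack $j$ has a known capacity $B_j>0$ and price $p_j>0$. On arrival, item $t$ reveals a size $s_t>0$, a density $d_t\in[1,R]$, and an eligible set $E_t\subseteq\{j:s_t\le B_j\}$. It must be rejected or placed whole in an eligible knapsack $j$ with enough room, which earns $p_jd_ts_t$. Decisions are final. The bound $R$ is known, the number of items is not, and the sequence $S$ is fixed before the algorithm makes its random choices. We assume throughout that
\begin{equation}\label{eq:assume}
R=1\qquad\text{or}\qquad p_1=\dots=p_N=1 .
\end{equation}
The case $R=1$ is the unit-density problem of Example~\ref{exa:warehouse}.

Let $\ALG(S)$ be the expected reward of an algorithm. The optimal fractional packing is
\[
\LP(S)=\max\Big\{\sum_t\sum_{j\in E_t}p_jd_ts_tz_{tj}\ :\ \sum_{j\in E_t}z_{tj}\le1\ \ \forall t,\quad \sum_{t:\,j\in E_t}s_tz_{tj}\le B_j\ \ \forall j,\quad z\ge0\Big\}.
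\]
Let $\OPTp(S)$ be the optimum when each item may be truncated but can use only one knapsack. For $R=1$ this is the AdWords optimum used by \citet{msz}. Let $\OPT(S)$ be the integer optimum, so that $\OPT\le\OPTp\le\LP$.

An algorithm is \emph{$\gamma$-competitive} relative to a benchmark if it earns at least $\gamma$ times that benchmark on every instance. The \emph{competitive ratio} is the supremum of the achievable $\gamma$. We prove guarantees relative to $\LP$ and tightness relative to $\OPTp$, so the exact ratio holds for both.

For $c\in(0,1]$, let $\Gamma(c,R)$ be the unique root in $(0,1)$ of
\begin{equation}\label{eq:Gamma}
\ln\frac{1}{1-\Gamma}+\Gamma\ln R=c .
\end{equation}
In particular, $\Gamma(c,1)=1-e^{-c}$.

\subsection{A 0.3934-Competitive Algorithm Relative to the Optimal Fractional Packing}\label{sec:alg}

Fix a substitutable $c$-competitive policy, a target $\gamma\in(0,\Gamma(c,R))$, and an integer $M\ge1/\big(\gamma(\Gamma(c,R)-\gamma)\big)$. Let $\varphi(a)=\max\{a+1-\gamma,\ a/\gamma\}$. Define \emph{price levels} $\pi_1<\dots<\pi_{M+1}$ by
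\begin{equation}\label{eq:prices}
a_0=0,\qquad \pi_m=\varphi(a_{m-1}),\qquad a_m=\frac cM(\pi_1+\dots+\pi_m).
\end{equation}
When $R=1$, the levels below $1$ are simply $\pi_m=(1-\gamma)(1+c/M)^{m-1}$. We need the following property, which is proved in Section~\ref{ec:prices}.

\begin{lemma}\label{lem:prices}
We have $\pi_{M+1}\ge R$. Moreover, $a_k+(d-\pi_{k+1})^+\ge\gamma d$ for all $k\in\{0,\dots,M\}$ and $d\in[1,R]$.
\end{lemma}

Order the pairs $(j,m)\in[N]\times[M]$ by decreasing $p_j(1-\pi_m)$, breaking ties by $j$. Write $\prec$ for ``comes before.'' Then $(j,m)\prec(j,m+1)$. By \eqref{eq:assume}, every item $t$ satisfies
\begin{equation}\label{eq:order}
(k,m')\prec(j,m)\quad\Longrightarrow\quad p_k(d_t-\pi_{m'})\ge p_j(d_t-\pi_m).
\end{equation}
The items \emph{admissible} for $(j,m)$ are $I_{jm}=\{t:\ j\in E_t,\ d_t>\pi_m\}$.

\begin{definition}\label{def:alg}
The algorithm keeps one copy $A_{jm}$ of the policy for each pair $(j,m)$. This copy has capacity $B_j$ and item sequence $I_{jm}$.
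\begin{enumerate}
\item At the start, each knapsack $j$ draws a uniform level $m_j\in[M]$ and a seed $\omega_j$, all independently.
\item Each item visits the knapsacks in the order $\prec$ of their pairs $(j,m_j)$, until one accepts it. If none does, the item is rejected.
\item When item $t$ visits knapsack $j$ and $t\in I_{jm_j}$, it is offered to the copy $A_{jm_j}$, which decides using the seed $\omega_j$. An item outside $I_{jm_j}$ moves on.
\end{enumerate}
The distribution supplied to $A_{jm}$ is that of the set of items offered to it, conditional on $m_j=m$.
\end{definition}

We check that this definition is not circular. A knapsack $k$ that is visited by the set $Y$ passes on the set
\[
\Phi_k(Y)=Y\setminus A_{km_k}(\omega_k,\,Y\cap I_{km_k}).
\]
Let $W_{jm}$ be the result of applying to $[T]$, in order, the maps $\Phi_k$ of all $k\ne j$ with $(k,m_k)\prec(j,m)$. Put $X_{jm}=W_{jm}\cap I_{jm}$. This set is independent of $(m_j,\omega_j)$, and it is the set offered to knapsack $j$ when $m_j=m$. Its distribution involves only copies that come before $(j,m)$, so the copies are defined by induction along $\prec$. By the same induction, the distribution of $X_{jm}\cap[t]$ depends only on the first $t$ items. Hence the algorithm is online. Note that the maps $A_{jm}(\cdot,\cdot)$ depend on the input but not on the realized levels and seeds.

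The next lemma is the only place where substitutability is used. It says that inserting a knapsack into the ranking never delays the acceptance of an item.

\begin{lemma}\label{lem:mono}
Fix all levels and seeds. If $t\notin W_{jm}$, then the algorithm places item $t$ in a knapsack $k$ with $(k,m_k)\prec(j,m)$, where possibly $k=j$.
\end{lemma}

\begin{proof}
Each map satisfies $\Phi_k(Y)\subseteq Y$. By substitutability, $Y'\subseteq Y$ implies $\Phi_k(Y')\subseteq\Phi_k(Y)$. Let $W'$ be the set of items left in the actual run by all knapsacks whose pairs come before $(j,m)$. If $m_j\ge m$, then $W'=W_{jm}$. If $m_j<m$, then $W'$ is produced by the same sequence of maps as $W_{jm}$, with $\Phi_j$ inserted. The inserted map can only shrink the current set, and the later maps preserve inclusion. In both cases $W'\subseteq W_{jm}$.
\end{proof}

\begin{theorem}\label{thm:reduction}
If the policy is substitutable and $c$-competitive, then the algorithm of Definition~\ref{def:alg} satisfies $\ALG(S)\ge\gamma\,\LP(S)$ for every $S$.
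\end{theorem}

\begin{proof}
When item $t$ is placed in knapsack $k$, split its reward into the \emph{revenue} $p_k\pi_{m_k}s_t$ of the knapsack and the \emph{utility} $U_t=p_k(d_t-\pi_{m_k})s_t$ of the item. Admissibility gives $U_t\ge0$. A rejected item has $U_t=0$. Let $V_j$ be the total revenue of knapsack $j$, so that
\[
\ALG(S)=\sum_j\bE[V_j]+\sum_t\bE[U_t].
\]
Let $z$ be optimal for $\LP(S)$.

Both $W_{jm}$ and $I_{jm}$ shrink as $m$ grows, so $X_{j1}\supseteq\dots\supseteq X_{jM}$. For $j\in E_t$, let $K_{tj}\in\{0,\dots,M\}$ be the number of these sets that contain $t$. Then $t\in X_{jm}$ exactly when $m\le K_{tj}$.

\smallskip\noindent\textbf{Revenue.}
Conditional on $m_j=m$, knapsack $j$ accepts $A_{jm}(\omega_j,X_{jm})$. The copy $A_{jm}$ has been given the true distribution of $X_{jm}$, and its seed is independent of that set. The vector $(z_{tj})_{t\in I_{jm}}$ is feasible in Definition~\ref{def:subst}. Hence, by \eqref{eq:prices},
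\begin{equation}\label{eq:revenue}
\bE[V_j]\ \ge\ \frac cM\sum_{m=1}^Mp_j\pi_m\sum_{t\in I_{jm}}s_tz_{tj}\Pr(t\in X_{jm})\ =\ \sum_{t:\,j\in E_t}p_js_tz_{tj}\,\bE[a_{K_{tj}}].
\end{equation}

\noindent\textbf{Utility.}
Fix $j\in E_t$ and write $K=K_{tj}$. We claim that on every outcome,
\begin{equation}\label{eq:utility}
U_t\ \ge\ p_js_t\,(d_t-\pi_{K+1})^+ .
\end{equation}
This is clear if $d_t\le\pi_{K+1}$. Otherwise $K<M$, because $\pi_{M+1}\ge R$. Then $t$ lies in $I_{j,K+1}$ but not in $X_{j,K+1}$, so $t\notin W_{j,K+1}$. By Lemma~\ref{lem:mono}, item $t$ is accepted at a pair that comes before $(j,K+1)$. Now \eqref{eq:order} gives \eqref{eq:utility}.

\smallskip
Since $U_t\ge\sum_{j\in E_t}z_{tj}U_t$, inequalities \eqref{eq:revenue} and \eqref{eq:utility} and Lemma~\ref{lem:prices} yield
\[
\ALG(S)\ \ge\ \sum_t\sum_{j\in E_t}p_js_tz_{tj}\,\bE\big[a_{K_{tj}}+(d_t-\pi_{K_{tj}+1})^+\big]\ \ge\ \gamma\,\LP(S). \qedhere
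\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomized online algorithm with
\[
\ALG(S)\ \ge\ \big(\Gamma(\tfrac12,R)-\eps\big)\,\LP(S)\qquad\text{for all }S.
\]
It processes item $t$ with a number of arithmetic operations and random draws that is polynomial in $N$, $t$ and $1/\eps$. For unit densities, its guarantee is $1-e^{-1/2}-\eps$.
\end{theorem}

Apart from the running time, this follows at once from Theorems~\ref{thm:single} and~\ref{thm:reduction}. For the running time, we estimate the probabilities in Definition~\ref{def:policy} by simulating the algorithm on the items seen so far. Section~\ref{ec:poly} gives the details.

\subsubsection{Tightness proof.}\label{sec:tight}

We use the upper-triangular instance of \citet{kvv}, with items slightly larger than half a knapsack. This is the case $k=1$ of the following theorem.

\begin{theorem}\label{thm:tight}
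Let $k\ge1$ be an integer and $\eta\in(0,1]$. Suppose that all capacities and prices are $1$ and that all items have size $(1+\eta)/(k+1)$. Then the competitive ratio relative to $\OPTp$ is at most $(1+\eta)\,\Gamma\big(\frac{k}{k+1},R\big)$.
\end{theorem}

\begin{proof}
Put $c=k/(k+1)$, $\Gamma=\Gamma(c,R)$ and $\theta=1-\Gamma$. Define
\[
d(r)=\min\{R,\ \max\{1,\theta/r\}\},\qquad r_i=\frac{N-i+1}{N}.
\]
Draw a uniform permutation $\sigma$ of $[N]$. The items arrive in $N$ groups. Group $i$ has $k+1$ items, each with density $d(r_i)$ and eligible set $\{\sigma(i),\dots,\sigma(N)\}$.

With truncation, group $i$ fills knapsack $\sigma(i)$. So for every $\sigma$, as $N\to\infty$,
\[
\frac{\OPTp}{N}\ \ge\ \frac1N\sum_id(r_i)\ \longrightarrow\ \int_0^1d(r)\,\mathrm{d}r=1+\theta\ln R .
\]

Fix a deterministic algorithm, and let $y_i\in[0,1]$ be the expected fraction of group $i$ that it accepts. Given $\sigma(1),\dots,\sigma(i-1)$, its decisions on group $i$ are determined, while $\sigma(N)$ is uniform over the $Nr_i$ eligible knapsacks. Thus knapsack $\sigma(N)$ receives $(k+1)y_i/(Nr_i)$ items of group $i$ in expectation. It can hold at most $k$ items, so
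\begin{equation}\label{eq:last}
\frac1N\sum_i\frac{y_i}{r_i}\ \le\ c .
\end{equation}
Since $(d(r)-\theta/r)^+=(1-\theta/r)^+$, it follows that
\begin{equation}\label{eq:hard}
\frac1N\sum_id(r_i)y_i\ \le\ \theta c+\frac1N\sum_i\Big(1-\frac{\theta}{r_i}\Big)^{\!+}\ \longrightarrow\ \theta c+1-\theta+\theta\ln\theta .
\end{equation}
By \eqref{eq:Gamma}, $c+\ln\theta=\Gamma\ln R$, so the limit equals $\Gamma(1+\theta\ln R)$. The expected reward of the algorithm is $(1+\eta)\sum_id(r_i)y_i$. A randomized algorithm is a mixture of deterministic ones, so the same bound holds for it on average over $\sigma$, and hence for some fixed $\sigma$.
\end{proof}

\begin{corollary}\label{cor:all}
The following hold relative to each of $\LP$ and $\OPTp$.
\begin{enumerate}
\item With unit densities, the competitive ratio is exactly $1-e^{-1/2}$.
\item With equal prices and densities in $[1,R]$, it is exactly $\Gamma(\frac12,R)$.
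\item With unit densities, closing threshold policies achieve every ratio below $1-e^{-3/7}>0.3485$.
\item With unit densities and $s_t\le\kappa B_j$ for all $j\in E_t$, where $\kappa<1$, the competitive ratio lies between $1-e^{-(1-\kappa)}$ and $1-e^{-(1-\kappa)}+\kappa^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts 1 and 2 follow from Theorem~\ref{thm:main} and from Theorem~\ref{thm:tight} with $k=1$ and $\eta\to0$. Part 3 and the lower bound in part 4 follow from Proposition~\ref{prop:threshold} and Theorem~\ref{thm:reduction}. For the upper bound in part 4, use Theorem~\ref{thm:tight} with $k=\lfloor1/\kappa\rfloor$ and $\eta\to0$, noting that $0<\kappa-\frac1{k+1}\le\kappa^2$.
\end{proof}

\subsection{The Gap Relative to the Optimal Integer Packing}\label{sec:integer}

Our guarantees also hold relative to $\OPT$, but Theorem~\ref{thm:tight} relies on truncation. To see how much room remains, we evaluate the instance of \citet[Section~3.2]{msz} for large $N$. Their bound of $35/76$ uses $N=4$. Let $\Omega\approx0.56714$ solve $\Omega=e^{-\Omega}$.

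\begin{proposition}
With unit densities, the competitive ratio relative to $\OPT$ is at most $1-\Omega<0.4329$.
\end{proposition}

\begin{proof}
Take unit capacities and prices. For each knapsack, first present an item of size $\eps$ that is eligible only there. Suppose the algorithm accepts $xN$ of these items in expectation. If $x\le1-\Omega$, end the sequence.

Otherwise draw a uniform permutation $\sigma$ and present $N$ items of size $1$, the $i$th being eligible for $\{\sigma(i),\dots,\sigma(N)\}$. Now $\OPT=N$. Let $y_i$ be the probability that the $i$th of these items is accepted. After the small items, knapsack $\sigma(N)$ is empty with probability $1-x<\Omega$. So the argument for \eqref{eq:last} applies with $c=\Omega$. Using \eqref{eq:hard} with $R=1$ and $\theta=\Omega$, the expected reward divided by $N$ is at most
\[
\eps+\Omega^2+1-\Omega+\Omega\ln\Omega+o(1)=1-\Omega+\eps+o(1). \qedhere
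\]
\end{proof}

\section{Conclusion}

Relative to the fractional optimum, online multiple knapsack with assignment restrictions has competitive ratio $1-e^{-1/2}$. The loss from indivisible items thus enters the exponent of the matching bound $1-e^{-1}$, and costs less than a factor of two. To achieve this, rejected items should be passed on, and the knapsacks should use substitutable admission policies.

We leave two problems open. The first is the exact ratio relative to the integer optimum, which lies between $1-e^{-1/2}$ and $1-\Omega$. The second is whether $1-e^{-1/2}$ remains achievable when an item has unrelated sizes in different knapsacks. Items then disagree about the order of the knapsacks, so \eqref{eq:order} fails. If each item follows its own order, a knapsack's decisions can affect the offers it receives later, and the independence used in \eqref{eq:revenue} is lost.

\newpage
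\setcounter{section}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\begin{center}{\Large\bf E-Companion}\end{center}

\section{Proof of Lemma~\ref{lem:prices}}\label{ec:prices}

\begin{proof}
Write $\Gamma=\Gamma(c,R)$ and $g(x)=\ln\frac1{1-x}+x\ln R$. We have $\varphi(a)=a+1-\gamma$ for $a\le\gamma$, and $\varphi(a)=a/\gamma$ for $a\ge\gamma$. Hence
\[
\int_0^{\gamma R}\frac{\mathrm{d}a}{\varphi(a)}=g(\gamma)\le c-(\Gamma-\gamma),
\]
where the inequality uses $g'\ge1$ and $g(\Gamma)=c$.

The function $\varphi$ is $(1/\gamma)$-Lipschitz, and the interval $[a_{m-1},a_m]$ has length $c\pi_m/M$. So $\varphi\le\pi_m(1+c/(M\gamma))$ on this interval. Summing over $m\in[M]$ gives
\[
\int_0^{a_M}\frac{\mathrm{d}a}{\varphi(a)}\ \ge\ \frac{c}{1+c/(M\gamma)}\ \ge\ c-\frac{1}{M\gamma}\ \ge\ c-(\Gamma-\gamma).
\]
Therefore $a_M\ge\gamma R$, and $\pi_{M+1}\ge a_M/\gamma\ge R$.

For the second statement we distinguish two cases.

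\noindent\textbf{Case 1}: $a_k\le\gamma$. Then $\pi_{k+1}=a_k+1-\gamma$. Since $d\ge1$,
\[
a_k+(d-\pi_{k+1})^+\ \ge\ d-(1-\gamma)\ \ge\ \gamma d .
\]

\noindent\textbf{Case 2}: $a_k>\gamma$. Then $a_k=\gamma\pi_{k+1}$, so
\[
a_k+(d-\pi_{k+1})^+\ \ge\ \gamma\big(\pi_{k+1}+(d-\pi_{k+1})^+\big)\ \ge\ \gamma d . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{ec:poly}

We first show that the policy of Definition~\ref{def:policy} tolerates estimation errors. Below, $h_{t-1}$, $o_t$ and $f_t$ denote the true probabilities under the parameters chosen before time $t$.

\begin{lemma}\label{lem:robust}
Suppose that at each time $t$ we are given fixed numbers $\hat q,\hat h,\hat o,\hat f\in[0,1]$ within $\eta_t$ of $q_t,h_{t-1},o_t,f_t$, respectively. Put
\[
\hat\delta=\min\{\hat o,(\hat q-\hat h)^+\},\qquad \lambda_t=\hat\delta/\hat o,\qquad \mu_t=\min\{1,(\hat\delta-2\eta_t)^+/\hat f\},
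\]
with $\lambda_t=1$ if $\hat o=0$, and $\mu_t=0$ if $\hat f=0$. The resulting policy is substitutable, and its expected packed size is at least $\frac12\FK(q)-4\sum_t\eta_ts_t$.
\end{lemma}

\begin{proof}
Substitutability holds for all values of the parameters. Item $t$ overflows with probability $\delta_t:=\lambda_to_t=h_t-h_{t-1}$, and $\Single$ accepts it with probability $e_t:=\mu_tf_t$. Since $\lambda_t,\mu_t\in[0,1]$,
\[
|\delta_t-\hat\delta|\le\eta_t,\qquad \big|e_t-\min\{\hat f,(\hat\delta-2\eta_t)^+\}\big|\le\eta_t .
\]
If $\mu_t=0$, then $e_t=0$. If $\mu_t>0$, then $e_t\le\hat\delta-\eta_t\le\delta_t$. So $e_t\le\delta_t$ for every $t$, and $\Single$ accepts an item of $[t-1]$ with probability at most $h_{t-1}$. It follows that $f_t\ge(q_t-h_{t-1})^+\ge\hat\delta-2\eta_t$, and hence $\hat f\ge\hat\delta-3\eta_t$. Thus
\[
e_t\ \ge\ \hat\delta-4\eta_t\ \ge\ \delta_t-5\eta_t .
\]
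With $Z$ and $h$ as in the proof of Theorem~\ref{thm:single}, the two modes together pack at least $\bE[Z]-5\sum_t\eta_ts_t$ in expectation.

If $\lambda_t<1$, then $\hat\delta=(\hat q-\hat h)^+\ge q_t-h_{t-1}-2\eta_t$, so $q_t\le h+3\eta_t$. Repeating \eqref{eq:dual} with the items that have $q_t>h+3\eta_t$ gives
\[
\bE[Z]\ \ge\ Bh+\sum_ts_t(q_t-h)^+-3\sum_t\eta_ts_t\ \ge\ \FK(q)-3\sum_t\eta_ts_t .
\]
Averaging over the two modes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Gamma=\Gamma(\frac12,R)$. We may assume that $\eps<\Gamma$. Put $\zeta=\eps/3$, $\gamma=\Gamma-\zeta$ and $M=\lceil1/\zeta^2\rceil$. Since $\gamma\ge\zeta$, this $M$ meets the requirement of Section~\ref{sec:alg}. Let $\eta_t=\zeta/(8Nt^2)$.

When item $t$ arrives, go through the pairs $(j,m)$ with $t\in I_{jm}$ in the order $\prec$. For each pair, estimate its four probabilities by simulation, and set its parameters for item $t$ as in Lemma~\ref{lem:robust}. One simulation draws fresh levels and seeds, computes $X_{jm}\cap[t]$, and runs both modes of $A_{jm}$ up to time $t-1$. It takes polynomial time and uses only parameters that have already been set. After all pairs are done, route item $t$ using the actual levels and seeds.

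By Hoeffding's inequality, $O(\eta_t^{-2}\log(NMt/\zeta))$ simulations make each estimate accurate to $\eta_t$, except with probability at most $\zeta/(8NMt^2)$ conditional on all earlier simulations. There are at most $4NM$ estimates per item, and $\sum_t t^{-2}\le2$. So all estimates are accurate with probability at least $1-\zeta$.

Condition on any outcome of the simulations in which they are all accurate. The parameters are now constants. The actual levels and seeds keep their distribution, because the simulations did not use them. The proof of Theorem~\ref{thm:reduction} applies, with Lemma~\ref{lem:robust} used in \eqref{eq:revenue}. For $t\in I_{jm}$ we have $p_j\pi_ms_t\le p_jd_ts_t\le\LP(S)$, since item $t$ fits alone in knapsack $j$. The total additional loss is therefore at most
\[
\sum_j\frac1M\sum_m\ \sum_{t\in I_{jm}}4\eta_t\,p_j\pi_ms_t\ \le\ 4N\,\LP(S)\sum_t\eta_t\ \le\ \zeta\,\LP(S).
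\]
The packing is feasible whether or not the estimates are accurate. Hence
\[
\ALG(S)\ \ge\ (1-\zeta)(\gamma-\zeta)\,\LP(S)\ \ge\ (\Gamma-\eps)\,\LP(S). \qedhere
\]
\end{proof}

\end{document}
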